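\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\kos}{/\!\!/}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
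\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ad}{ad}

\title{The Fibrewise Tensor Product and Thick Ideals in the Drinfeld Centre of a Finite Group Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Drinfeld centre of the representation category of a finite group scheme $G$ carries a fibrewise tensor product besides its usual one. We show that the tensor product property for cohomological support, and with it the classification of thick tensor ideals, is equivalent to a statement about one object: the unit of the fibrewise product. We prove that this statement is stable under extensions of group schemes. We deduce the tensor product property and the classification whenever the identity component of $G$ is solvable, and for every $G$ whose Lie algebra has dimension smaller than the characteristic. The classification carries over to all tensor categories Morita equivalent to $\Rep(G)$. For the remaining group schemes we reduce the problem to equivariantly simple groups of height one.
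\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $G$ be a finite group scheme over an algebraically closed field $k$ of characteristic $p>0$. The Drinfeld centre $\cZ(\Rep(G))$ is the category of finite-dimensional modules over the double $D(G)$. It is also the category of conjugation equivariant coherent sheaves on $G$, with the convolution product $\otimes$. Negron \cite{Ne} proved that its cohomology ring is finitely generated, so every object has a support in the homogeneous spectrum of this ring. One expects the \emph{tensor product property}
\begin{equation}\label{tpp}
\supp(M\otimes M')=\supp M\cap\supp M',
\end{equation}
and one expects supports to classify the thick tensor ideals. These are instances of conjectures of Negron and Pevtsova \cite{NP2} and of Nakano, Vashaw and Yakimov \cite{NVY}. For $\Rep(G)$ itself both statements are theorems \cite{FP,BIKP}.

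The strongest earlier result for the centre that we know of is due to Negron and Pevtsova \cite{NP1}. They treat Frobenius kernels of smooth groups that admit a quasi-logarithm, that is, coordinates at the identity in which conjugation is linear. A general finite group scheme is not a Frobenius kernel, and such coordinates can fail to exist even for unipotent groups (Remark \ref{heis}). Our aim is to prove \eqref{tpp} without these hypotheses. The tensor subcategories of $\cZ(\Rep(G))$ were recently classified by Arreola and Gelaki \cite{AG}; the ideals studied here live in the derived category and need different methods.

Our starting point is an idea of Wasserman \cite{Wa}. He equips the centre of a symmetric fusion category with a second tensor product, by using an idempotent to cut out the part of $M\otimes M'$ on which the two half-braidings agree. On equivariant sheaves this is the fibrewise product, and its unit is the structure sheaf $\cO(G)$. For infinitesimal groups no such idempotent exists. We ask instead whether the locus where the half-braidings agree can be cut out, up to thick ideals, by cohomology classes. Write $N$ for the identity component of $G$. The shear
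$$
N\times N\to N\times N,\qquad (x,y)\mapsto(xy,y),
$$
turns this into the same question about the fibrewise unit $\cO(N)$. When the answer is yes we call $N$ \emph{good} (Definition \ref{good}). Detecting structure through the diagonal is familiar from the study of complete intersections \cite{BILP}.

Section \ref{prelim} collects the facts about support that we need. In Section \ref{fibrewise} we consider any infinitesimal group scheme $N$ with an action of $G$, and show that goodness is exactly what is required. In Section \ref{examples} we show that goodness, unlike the existence of linear coordinates, passes to extensions.

\begin{thma}[Theorems \ref{criterion} and \ref{extension}]
Convolution of $G$-equivariant sheaves on $N$ has the tensor product property if and only if $N$ is good. If $N_1\subset N$ is a $G$-stable normal subgroup and both $N_1$ and $N/N_1$ are good, then $N$ is good.
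\end{thma}

Section \ref{centre} applies this to the centre, and contains our main result.

\begin{thma}[Theorem \ref{main}]
Suppose that the identity component of $G$ is solvable, or that $\dim\Lie(G)<p$. Then \eqref{tpp} holds for $D(G)$, also for infinite-dimensional modules. The thick ideals of the stable category of $\cZ(\Rep(G))$ correspond bijectively to the specialisation closed subsets of $\Proj\Ext^*_{D(G)}(k,k)$.
\end{thma}

The same holds for iterated equivariant extensions of these groups and of those treated in \cite{NP1}. The classification also spreads through the Morita class.

\begin{thma}[Theorem \ref{morita}]
For such $G$, let $\cC$ be any finite tensor category Morita equivalent to $\Rep(G)$. Then $X\in\cC$ lies in the two-sided thick ideal generated by $Y\in\cC$ if and only if the support of $X$ over the cohomology of $\cZ(\cC)$ is contained in that of $Y$.
\end{thma}

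We do not settle the problem for every finite group scheme. What remains is to decide goodness for non-commutative, equivariantly simple groups of height one whose Lie algebra has dimension at least $p$, such as those of Cartan type (Corollary \ref{reduction}).

\section{Preliminaries}\label{prelim}

\subsection{Equivariant Sheaves}
Let $G$ act by group automorphisms on an infinitesimal group scheme $N$. We write
$$
\Lambda_G(N)=\cO(N)\#kG
$$
for the smash product Hopf algebra, and drop the subscript when $G$ is clear. Its modules are the $G$-equivariant sheaves on $N$, and their tensor product $\otimes$ is convolution, with unit the skyscraper $k$. The fibrewise product is $\otimes_{\cO(N)}$, with unit $\cO(N)$.

The sheaves supported at the identity form a copy of $\Rep(G)$. It contains all simple modules, since $\cO(N)$ is local. For $V\in\Rep(G)$ the sheaf $V\otimes M$ has $\cO(N)$ acting on $M$ alone, and the flip is a natural isomorphism $V\otimes M\cong M\otimes V$.

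\begin{thm}[\cite{Ne}]\label{fg}
Let $K$ be a finite group scheme. In $\cZ(\Rep(K))$, and in every tensor category dual to $\Rep(K)$ with respect to an exact module category, the algebra $\Ext^*(1,1)$ is finitely generated and each $\Ext^*(X,Y)$ is a finitely generated module over it.
\end{thm}

This applies to $\Lambda_G(N)$, whose finite-dimensional modules form the dual of $\Rep(N\rtimes G)$ with respect to $\Rep(G)$ \cite{Ge}.

\subsection{Support}
Throughout this section, $\Lambda$ is one of the Hopf algebras $\Lambda_G(N)$ or $D(G)$, and $H=H(\Lambda)=\Ext^*_\Lambda(k,k)$. All ideals of $H$ are homogeneous, and $V(\fa)$ is the set of homogeneous primes containing $\fa$. The prime $H^{>0}$ is allowed.

Let $\cT$ be the homotopy category of complexes of injective $\Lambda$-modules. It is a compactly generated monoidal triangulated category, its compact objects are rigid, and they form $D^b(\operatorname{mod}\Lambda)$ \cite{Kr,BK2}. We identify modules with their injective resolutions. The ring $H$ acts on $\cT$ by $x\otimes\id$.

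The simple modules generate $\cT$ and commute with all objects. Hence a localising subcategory of $\cT$, or a thick subcategory of compact objects, is a two-sided ideal as soon as it is closed under tensoring with simple modules. We write $\Loc(M)$ for the localising ideal generated by $M$. For compact $M$ we write $\langle M\rangle$ for the thick ideal of compact objects it generates. By \cite{Nee}, this consists of the compact objects of $\Loc(M)$.

We use the following facts from \cite{BIK1,BIK2}.
\begin{itemize}
\item[(S1)] For each prime $\fp$ there is a localisation $M\mapsto M_\fp$ with $\Hom^*(X,M_\fp)=\Hom^*(X,M)_\fp$ for compact $X$. There is also a functor $\Gamma_\fp$ onto the subcategory $\Gamma_\fp\cT$ of those $M$ for which $\Hom^*(V,M)$ is $\fp$-local and $\fp$-torsion for all simple $V$. One sets $\supp M=\{\fp:\Gamma_\fp M\neq0\}$. Every $M$ lies in the localising subcategory generated by the $\Gamma_\fp M$.
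\item[(S2)] The torsion and the local objects for a specialisation closed set of primes form ideals. Consequently $\Gamma_\fp M\cong\Gamma_\fp k\otimes M\cong M\otimes\Gamma_\fp k$, and $\Gamma_\fp$ is a monoidal functor to $\Gamma_\fp\cT$, whose unit is $\Gamma_\fp k$. In particular the inclusion $\subset$ in \eqref{tpp} always holds.
\item[(S3)] For compact $X$, with $V$ running over the simple modules,
$$
\supp X=V(\ann_H\Ext^*(X,X))=\bigcup_V\Supp_H\Ext^*(k,V\otimes X).
$$
\item[(S4)] The Koszul object $k\kos\fa$, the tensor product of the cones on a finite set of generators of $\fa$, is compact with support $V(\fa)$. For $\fp\supset\fa$ we have $\Gamma_\fp\cT\subset\Loc(k\kos\fa)$. If $X$ is compact with support in $V(\fp)$, then $\Gamma_\fp X=X_\fp$.
\end{itemize}
We say that $\Lambda$ has the tensor product property if \eqref{tpp} holds for all $M,M'\in\cT$.

\begin{df}\label{cover}
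A compact object $M$ \emph{covers} $V(\fa)$ if the following conditions hold:
\begin{itemize}
\item[(a)] $k\kos\fa\in\langle M\rangle$;
\item[(b)] $\Gamma_\fp\cT\subset\Loc(M)$ for all $\fp\supset\fa$;
\item[(c)] every compact $X$ with $\supp X\subset V(\fa)$ lies in $\langle M\rangle$.
\end{itemize}
\end{df}
These conditions are equivalent. Indeed, (a) implies (b) by (S4), (b) implies (c) by (S1), and (a) is a case of (c).

For $\Lambda=kG$, every compact object covers its support. In the stable category this is the theorem of Friedlander and Pevtsova \cite{FP}; see \cite{BIKP}. The derived version follows because every non-zero ideal contains the projective modules.

\subsection{Restriction and Coinduction}
Let $\phi\colon\Lambda'\to\Lambda$ be an embedding of algebras of the above kind, with $\Lambda$ free over $\Lambda'$. Restriction $\phi^*$ and its right adjoint $\phi_*=\Hom_{\Lambda'}(\Lambda,-)$ preserve injectives, coproducts and compact objects.

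Suppose that $\phi$ is a Hopf algebra map, in which case freeness is automatic. Then
\begin{equation}\label{proj}
\phi_*(\phi^*M\otimes Y)\cong M\otimes\phi_*Y.
\end{equation}
So $\phi_*\Loc(Y)\subset\Loc(\phi_*Y)$ whenever every simple $\Lambda'$-module is a restriction. The ring $H(\Lambda')=\Ext^*_\Lambda(k,\phi_*k)$ is finite over $H(\Lambda)$. Hence the primes $\fp'$ over a given prime $\fp$ are finite in number and pairwise incomparable, and by \cite[Section 7]{BIK3}
\begin{equation}\label{fibre}
\phi^*\Gamma_\fp k\cong\bigoplus_{\fp'\text{ over }\fp}\Gamma_{\fp'}k.
\end{equation}

Inflation along a surjection of Hopf algebras is exact and monoidal on bounded derived categories. It therefore preserves condition (a) of Definition \ref{cover}, with $\fa$ replaced by the ideal generated by its image.

\subsection{Three Lemmas}
The first lemma is standard.

\begin{lem}\label{classify}
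Suppose that $\Lambda$ has the tensor product property. For compact $X$ and $M$, we have $X\in\langle M\rangle$ if and only if $\supp X\subset\supp M$.
\end{lem}
\begin{proof}
The forward implication follows from (S2). For the converse, let $L$ be the localisation of $\cT$ with kernel $\Loc(M)$. The kernel is compactly generated, so the image is localising, and by rigidity both are ideals. Hence $L\cong Lk\otimes-$. As $Lk\otimes M=0$, the supports of $Lk$ and $M$ are disjoint. So $Lk\otimes X$ has empty support, and $X\in\Loc(M)$.
\end{proof}

The next lemma says that $\Gamma_\fp\cT$ is connected; compare \cite{La}. The object $T$ in its proof comes from \cite{BK1}.

\begin{lem}\label{connected}
Let $S$ and $S'$ be direct summands of objects $\Gamma_\fp X$ with $X$ compact. If $S\otimes S'=0$ and $\Loc(S\oplus S')=\Gamma_\fp\cT$, then $S=0$ or $S'=0$.
\end{lem}
\begin{proof}
By (S4), tensoring $S$ and $S'$ with $k\kos\fp$ does not change the ideals they generate, and makes them compact and rigid in the category of $\fp$-local objects. We have $\Loc(S)\otimes\Loc(S')=0$. Using left duals in one direction and right duals in the other, we see that there are no non-zero morphisms between $\Loc(S)$ and $\Loc(S')$. Hence $\Gamma_\fp\cT=\Loc(S)\times\Loc(S')$.

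Let $E$ be the graded injective hull of $H/\fp$. Brown representability gives $T\in\cT$ with
$$
\Hom(M,T)=\Hom_H(\Hom^*(k,M),E).
$$
For compact $M$ the module $\Hom^*(k,M)$ is finitely generated, so $T\in\Gamma_\fp\cT$. The ring $\End(T)=\End_H(E)$ is local, so $T$ lies in one of the two factors. Let $Z$ lie in the other, and let $V$ be simple. The $\fp$-local, $\fp$-torsion module $\Hom^*(k,V\otimes Z)$ has no non-zero map to any shift of $E$, so it vanishes. Thus $Z=0$.
\end{proof}

For the last lemma, let $\cD$ be the homotopy category of injective $\Lambda\otimes\Lambda$-modules, which is acted on by $H\otimes H$. The argument adapts the use of generic points in \cite{BIKP}.

\begin{lem}\label{kunneth}
Let $\fq$ be the preimage of $\fp$ under multiplication $H\otimes H\to H$. If $M,M'\in\Gamma_\fp\cT$ are non-zero, then $\Gamma_\fq(M\boxtimes M')\neq0$.
\end{lem}
\begin{proof}
Let $\kappa$ be the graded residue field at $\fp$, and put $B=(\kappa\otimes\kappa)_\fq$. As $k$ is perfect, $\kappa$ is finite \'etale over a graded subfield $F$ generated by algebraically independent homogeneous elements $y_1,\dots,y_r$. The elements $b_i=y_i\otimes1-1\otimes y_i$ form a regular sequence on $B$, since $\kappa\otimes\kappa$ is flat over $F\otimes F$. The quotient $B/(b)$ is a localisation of $\kappa\otimes_F\kappa$, so it is the graded residue field at $\fq$. After multiplying by units we may lift the $b_i$ to $\fq$.

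For simple $V$ and $V'$, the K\"unneth formula gives
$$
\Hom^*(V\boxtimes V',M\boxtimes M')=W\otimes W',
$$
where $W=\Hom^*(V,M)$ and $W'=\Hom^*(V',M')$. Each of $W$ and $W'$ is a filtered union of finite extensions of shifts of $\kappa$. So $(W\otimes W')_\fq$ is a filtered union of finite extensions of shifts of $B$. On such modules the sequence $b$ is regular and reduction modulo $b$ is exact. The reduction is $\fq$-torsion, and it is non-zero when $W$ and $W'$ are.

The iterated cone of $b_1,\dots,b_r$ on $(M\boxtimes M')_\fq$ is therefore a non-zero object of $\Gamma_\fq\cD$. It lies in the thick subcategory generated by $\Gamma_\fq(M\boxtimes M')$, which is thus non-zero.
\end{proof}

\section{The Fibrewise Unit and the Tensor Product Property}\label{fibrewise}
We first single out a property of the fibrewise unit. We then transport it to the diagonal in two steps, treating the coordinates on $N\times N$ first and the action of $G\times G$ second.

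\subsection{Good Group Schemes}
Let $I_N$ be the kernel of the restriction map $H(\Lambda(N))\to H(kG)$. This map is split by inflation. Coinduction of $k$ from $kG$ to $\Lambda(N)$ gives $\cO(N)^*$. This is $\cO(N)$ tensored with a character of $G$, because $\cO(N)^*$ is freely generated over $\cO(N)$ by an integral, which spans a $G$-stable line. In particular
\begin{equation}\label{zerosection}
\langle\cO(N)\rangle=\langle\cO(N)^*\rangle\quad\text{and}\quad\supp\cO(N)\supset\Supp H(kG)=V(I_N).
\end{equation}

\begin{df}\label{good}
The group scheme $N$, with its action of $G$, is \emph{good} if the fibrewise unit $\cO(N)$ covers $V(I_N)$.
\end{df}

\begin{lem}\label{invariance}
An isomorphism of $G$-algebras $\cO(N)\cong\cO(N')$ induces an equivalence of bounded derived categories that preserves supports and the relation of covering. In particular, $N$ is good if and only if $N'$ is.
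\end{lem}
\begin{proof}
We obtain an algebra isomorphism $\Lambda(N)\cong\Lambda(N')$ that is the identity on $kG$. The induced equivalence fixes $k$ and commutes with $V\otimes-$ for $V\in\Rep(G)$. So it preserves thick ideals, and by the last expression in (S3) it preserves supports. Now use condition (c) of Definition \ref{cover}.
\end{proof}

The isomorphism in this lemma need not respect the group laws. We use this freedom next.

\subsection{Shearing}
Put $\Lambda=\Lambda_G(N)$ and $\Lambda_2=\Lambda_G(N\times N)$, with $G$ acting diagonally. The coproduct $\Delta$ of $\Lambda$ factors as
$$
\Lambda\xrightarrow{\ \delta\ }\Lambda_2\xrightarrow{\ \psi\ }\Lambda_{G\times G}(N\times N)=\Lambda\otimes\Lambda.
$$
Here $\delta$ is the algebra map given by pulling functions back along multiplication, and $\psi$ is the inclusion of a Hopf subalgebra. The module $\delta_*k$ is dual to the structure sheaf of $\{xy=e\}\subset N\times N$. After dualising one factor, this is the locus where the two half-braidings agree.

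\begin{lem}[Shearing]\label{shear}
If $N$ is good, then $\delta_*k$ covers $V(\ker\delta^*)$, where $\delta^*\colon H(\Lambda_2)\to H(\Lambda)$ is restriction.
\end{lem}
\begin{proof}
Let $\iota\colon\Lambda\to\Lambda_2$ be pullback along the first projection, and let $j\colon\Lambda_2\to\Lambda$ be restriction to $\{e\}\times N$. The module $\iota_*k$ is the inflation of $\cO(N)^*$ along the Hopf algebra surjection $j$. As $N$ is good, $\iota_*k$ covers $V(j^*I_N)$. The composite $j\iota$ factors through $kG$, so $j^*I_N\subset\ker\iota^*$. Hence $\iota_*k$ covers $V(\ker\iota^*)$.

The shear $(x,y)\mapsto(xy,y)$ is a $G$-equivariant automorphism of the scheme $N\times N$. It induces an algebra automorphism $\Sigma$ of $\Lambda_2$ with $\Sigma\iota=\delta$. In particular $\Lambda_2$ is free over $\delta(\Lambda)$. Lemma \ref{invariance} transports the statement about $\iota$ to the statement about $\delta$.
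\end{proof}

\subsection{Changing the Acting Group}
Several primes of $H(\Lambda_2)$ may lie over one prime of $H(\Lambda\otimes\Lambda)$. The following lemma shows that any one of them suffices. Its proof is modelled on Balmer's splitting tower \cite{Ba}.

\begin{lem}\label{component}
Let $G'\subset G$ be a subgroup scheme and $\psi\colon\Lambda_{G'}(N)\to\Lambda_G(N)$ the inclusion. If $\fq'$ is a prime over $\fq$, then $\Loc(\psi_*\Gamma_{\fq'}k)=\Gamma_\fq\cT$.
\end{lem}
\begin{proof}
Put $U=\Gamma_\fq k$. For a finite $G$-scheme $\Xi$, regard $\cO(\Xi)$ as an object of $\Rep(G)$, and set
$$
A(\Xi)=\Hom(U,\cO(\Xi)\otimes U).
$$
The algebra $\cO(\Xi)$ is commutative and central, so $A(\Xi)$ is a commutative ring by the Eckmann--Hilton argument. It is contravariant in $\Xi$ and acts on $\cO(\Xi)\otimes U$. For an idempotent $e\in A(\Xi)$ we write $[e]$ for its image on this object. For the external product in $A(\Xi\times\Xi')$ we have $[e\boxtimes e']\cong[e]\otimes[e']$. We need two observations.

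\emph{(i) If $A(\Xi)\neq0$, then $\cO(\Xi)\otimes U$ generates $\Gamma_\fq\cT$.} Let $\fr$ be the preimage of $\fq$ in $H(kG)$. If $\fr$ were outside the support of $\cO(\Xi)$, some element outside $\fr$ would act on $\cO(\Xi)\otimes U$ both invertibly and by zero, forcing $A(\Xi)=0$. So $\fr$ lies in the support, and $k\kos\fr\in\langle\cO(\Xi)\rangle$ over $kG$. Inflate and apply (S4).

\emph{(ii) Two idempotents of $A(\Xi)$ are equal if they agree on a closed $G$-subscheme defined by a nilpotent ideal $J$.} Their difference $d$ factors through $J\otimes U$, so it is nilpotent. It also satisfies $d^3=d$.

Now let $\Omega=G/G'$, so that $\psi_*k=\cO(\Omega)$. Adjunction gives a ring isomorphism $A(\Omega)\cong\End(\psi^*U)$. By \eqref{fibre} there is a non-zero idempotent $\varepsilon\in A(\Omega)$ with $[\varepsilon]=\psi_*\Gamma_{\fq'}k$.

Let $\Omega^{[n]}\subset\Omega^n$ be the open and closed $G$-subscheme on which the coordinates lie in pairwise distinct connected components of $\Omega$. It is empty for large $n$, so there is a largest $n\geq1$ with $A(\Omega^{[n]})\neq0$. Let $\varepsilon_i$ be the pullback of $\varepsilon$ along the $i$-th coordinate, and put
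$$
f=\prod_{i=1}^n(1-\varepsilon_i)\in A(\Omega^{[n]}).
$$
Each $[\varepsilon_i]$ is a summand of $[\varepsilon]\otimes\cO(\Omega^{n-1})$, so $[1-f]\in\Loc([\varepsilon])$. By (i), the objects $[\varepsilon]$ and $[f]$ together generate $\Gamma_\fq\cT$.

The scheme $\Omega\times\Omega^{[n]}$ is the disjoint union of $\Omega^{[n+1]}$ and of pieces $W_1,\dots,W_n$, where on $W_i$ the new coordinate lies in the same component as the $i$-th one. We have $A(\Omega^{[n+1]})=0$. The scheme $W_i$ is a nilpotent thickening of the locus where these two coordinates are equal. By (ii), $\varepsilon\boxtimes1=1\boxtimes\varepsilon_i$ on $W_i$. Hence $\varepsilon\boxtimes f=0$, that is, $[\varepsilon]\otimes[f]=0$. Lemma \ref{connected} gives $[f]=0$, so $[\varepsilon]$ generates $\Gamma_\fq\cT$.
\end{proof}

\subsection{The Criterion}

\begin{thm}\label{criterion}
The Hopf algebra $\Lambda=\Lambda_G(N)$ has the tensor product property if and only if $N$ is good.
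\end{thm}
\begin{proof}
The property implies goodness by Lemma \ref{classify} and \eqref{zerosection}.

Conversely, let $N$ be good and let $\fp$ be a prime of $H(\Lambda)$. Let $\fq'$ and $\fq$ be its preimages in $H(\Lambda_2)$ and $H\otimes H$. Since $\Delta^*$ is the cup product, $\fq$ is the prime of Lemma \ref{kunneth}. By Lemma \ref{shear} we have $\Gamma_{\fq'}k\in\Loc(\delta_*k)$. Every simple $\Lambda_2$-module is a restriction from $\Lambda\otimes\Lambda$, so $\psi_*\Gamma_{\fq'}k\in\Loc(\Delta_*k)$. Lemma \ref{component}, for the diagonal subgroup of $G\times G$, now gives
\begin{equation}\label{diagonal}
\Gamma_\fq k\in\Loc(\Delta_*k).
\end{equation}

For $M,M'\in\cT$ and $Y\in\cD$, put
$$
\Phi(Y)=(M\boxtimes k)\otimes Y\otimes(k\boxtimes M').
$$
Coassociativity gives $\Delta^*\Phi(Y)\cong M\otimes\Delta^*Y\otimes M'$. By adjunction we obtain a natural map
$$
\Phi(\Delta_*k)\to\Delta_*(M\otimes M').
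$$
It is invertible for rigid $M$ and $M'$. Both sides preserve coproducts in each variable, so it is always invertible.

By (S2) it suffices to show that $M\otimes M'\neq0$ for non-zero $M,M'\in\Gamma_\fp\cT$. Suppose that $M\otimes M'=0$. Then the kernel of $\Phi$ contains $\Delta_*k$. This kernel is localising, and it is an ideal because simple modules commute with all objects. By \eqref{diagonal},
$$
\Gamma_\fq(M\boxtimes M')\cong\Phi(\Gamma_\fq k)=0.
$$
This contradicts Lemma \ref{kunneth}.
\end{proof}

\section{Producing Good Group Schemes}\label{examples}

\subsection{Linearisable Groups}

\begin{df}
We call $N$ \emph{linearisable} if $\cO(N)\cong\cO(N')$ as $G$-algebras, for some commutative group scheme $N'$ with an action of $G$.
\end{df}

\begin{prop}\label{linear}
Linearisable groups are good.
\end{prop}
\begin{proof}
By Lemma \ref{invariance} we may take $N$ commutative. Then $\Lambda(N)$ is cocommutative, so it is the group algebra of a finite group scheme. Hence $\cO(N)$ covers its support, which contains $V(I_N)$ by \eqref{zerosection}.
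\end{proof}

Let $\fm\subset\cO(N)$ be the maximal ideal and $\fn=\Lie(N)$. Suppose that $N$ has height one and that $\fm\to\fm/\fm^2$ splits $G$-equivariantly. Then $\cO(N)$ is the quotient of $S(\fn^*)$ by the $p$-th powers of linear forms. This is the algebra of functions on the Frobenius kernel of a vector group, so $N$ is linearisable. In the same way, a quasi-logarithm linearises the Frobenius kernels treated in \cite{NP1}.

A splitting exists whenever the Killing form of $\fn$ is non-degenerate, by the usual trace form construction. Compose $x\mapsto\mathrm{Ad}(x)-1$ with the orthogonal projection $\End(\fn)\to\ad\fn\cong\fn$. The result is an equivariant map $N\to\fn$ whose derivative is the identity.

\subsection{Extensions}

\begin{thm}\label{extension}
Let $N_1\subset N$ be a $G$-stable normal subgroup scheme, and let $\bar N=N/N_1$. If $N_1$ and $\bar N$ are good, then so is $N$.
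\end{thm}
\begin{proof}
Let $\phi\colon\Lambda(\bar N)\to\Lambda(N)$ be the inclusion. The module $\phi_*k$ is the inflation of $\cO(N_1)^*$ along $\Lambda(N)\to\Lambda(N_1)$, and inflation carries $I_{N_1}$ into $I_N$. As $N_1$ is good, $\phi_*k$ covers $V(I_N)$.

Fix a prime $\fp\supset I_N$. It is the preimage of a prime of $H(kG)$. Let $\fp_0\supset I_{\bar N}$ be the preimage of that prime in $H(\Lambda(\bar N))$. Then $\fp_0$ lies over $\fp$. Let $\fp_1,\dots,\fp_m$ be the other primes over $\fp$, and put
$$
M_j=\phi_*(k\kos\fp_j),\qquad S_j=\Gamma_\fp M_j\cong\phi_*\Gamma_{\fp_j}(k\kos\fp_j).
$$
The isomorphism follows from \eqref{proj}, \eqref{fibre} and the incomparability of the $\fp_j$. Each $S_j$ is non-zero, because $\Hom^*(V,\phi_*Y)=\Hom^*(V,Y)$ for $V\in\Rep(G)$. The category $\Gamma_\fp\cT$ is generated by
$$
\Gamma_\fp\phi_*k\cong\bigoplus_j\phi_*\Gamma_{\fp_j}k,
$$
so by (S4) it is generated by the $S_j$.

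Suppose that $S_0\otimes S_j\neq0$. By (S2) and \eqref{proj},
$$
S_0\otimes S_j\cong M_0\otimes S_j\cong\phi_*\bigl(\phi^*M_0\otimes\Gamma_{\fp_j}(k\kos\fp_j)\bigr).
$$
Thus $\fp_j$ lies in the closed set $\supp\phi^*M_0$. As $\bar N$ is good, Theorem \ref{criterion} and Lemma \ref{classify} give $k\kos\fp_j\in\langle\phi^*M_0\rangle$. Applying $\phi_*$, we find $M_j\in\langle M_0\otimes\phi_*k\rangle\subset\langle M_0\rangle$, and so $S_j\in\Loc(S_0)$.

Let $S'$ be the sum of those $S_j$ with $S_0\otimes S_j=0$. We have shown that $S_0$ and $S'$ generate $\Gamma_\fp\cT$. Lemma \ref{connected} gives $S'=0$, so $\Gamma_\fp\cT=\Loc(S_0)$.

Finally, goodness of $\bar N$ gives $k\kos\fp_0\in\langle\cO(\bar N)^*\rangle$. Coinduction is transitive, so $\phi_*\cO(\bar N)^*\cong\cO(N)^*$ and $M_0\in\langle\cO(N)\rangle$. Therefore $\Gamma_\fp\cT\subset\Loc(\cO(N))$ for every $\fp\supset I_N$.
\end{proof}

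\begin{cor}\label{solvable}
A solvable infinitesimal group scheme is good for every action of $G$.
\end{cor}
\begin{proof}
The derived series is $G$-stable and has commutative factors. Apply Proposition \ref{linear} and Theorem \ref{extension}.
\end{proof}

\begin{rmk}\label{heis}
Let $p=2$, and let $N$ be the first Frobenius kernel of the Heisenberg group, so that $\cO(N)=k[x,y,z]/(x^2,y^2,z^2)$. The involution $\sigma$ that swaps $x$ and $y$ and sends $z$ to $z+xy$ is a group automorphism. The class of $z$ in $\fm/\fm^2$ is invariant. It has no invariant lift, because $(\sigma-1)\fm^2$ is spanned by $xz+yz$. So conjugation in the unipotent group scheme $N\rtimes\langle\sigma\rangle$ is not linear in any coordinates, while Corollary \ref{solvable} applies to it.
\end{rmk}

\subsection{Groups of Small Dimension}

\begin{prop}\label{small}
If $\dim\Lie(N)<p$, then $N$ is good for every action of $G$.
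\end{prop}
\begin{proof}
The Frobenius kernels of $N$ are $G$-stable and normal. Their successive quotients embed in the first Frobenius kernels of Frobenius twists of $N$. By Theorem \ref{extension} we may therefore assume that $N$ has height one. Its $G$-stable normal subgroups then correspond to the $G$-stable restricted ideals of $\fn$. We use induction on $\dim\fn$.

Let $\fs\neq0$ be a minimal $(N\rtimes G)$-submodule of $\fn$. It is an ideal, and it is either abelian or perfect. If it is abelian, its $p$-closure is a $G$-stable abelian restricted ideal. The corresponding subgroup is commutative, and we conclude by Theorem \ref{extension} and induction.

Suppose that $\fs$ is perfect. Let $B\subset\End(\fs)$ be the unital algebra generated by $\ad\fs$, and let $J$ be the radical of the trace form on $B$. Every $a\in J$ has $\operatorname{tr}(a^n)=0$ for all $n\geq1$. As $\dim\fs<p$, Newton's identities show that $a$ is nilpotent. So $J$ is the Jacobson radical of $B$. By its definition $J$ is $(N\rtimes G)$-stable, so the proper submodule $J\fs$ is zero. Thus $B$ is semisimple, and $\fs$ is a direct sum of simple Lie algebras.

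These summands have dimension at least $3$ and less than $p$, so $p\geq5$. In such characteristics every simple Lie algebra is classical, of Cartan type or of Melikian type \cite{PS}. The last two kinds have dimension at least $p$, as does $\mathfrak{psl}_n$ when $p$ divides $n$. So each summand is a Chevalley algebra with trivial centre. Its Killing form takes the value $4h^\vee$ on the coroot of a long root, where the dual Coxeter number $h^\vee$ is smaller than the dimension. The form is therefore non-zero, and by simplicity it is non-degenerate.

It follows that every derivation of $\fs$ is inner. The centraliser $\mathfrak c$ of $\fs$ in $\fn$ is a $G$-stable restricted ideal, and $\fn/\mathfrak c\cong\fs$. The quotient group is linearisable because its Killing form is non-degenerate. The subgroup with Lie algebra $\mathfrak c$ is good by induction. Theorem \ref{extension} completes the proof.
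\end{proof}

\section{The Drinfeld Centre and the Morita Class}\label{centre}

\subsection{The Drinfeld Centre}
Let $G$ act on its identity component $G^0$ by conjugation.

\begin{thm}\label{main}
The double $D(G)$ has the tensor product property if and only if $G^0$ is good. This is the case if $G^0$ is solvable or $\dim\Lie(G)<p$. More generally, it is the case if $G^0$ has a $G$-stable subnormal series each of whose factors is solvable, is linearisable, or has a Lie algebra of dimension less than $p$.

When $G^0$ is good, compact objects satisfy $X\in\langle M\rangle$ if and only if $\supp X\subset\supp M$. The thick ideals of the stable category of $\cZ(\Rep(G))$ then correspond bijectively to the specialisation closed subsets of $\Proj H(D(G))$.
\end{thm}
\begin{proof}
The $G$-algebra $\cO(G^0)$ is a direct factor of $\cO(G)$. So $\Lambda(G^0)$ is both a direct factor and a Hopf algebra quotient of $D(G)$. Its category $\cT^0$ is a direct factor and a monoidal subcategory of the category $\cT$ of $D(G)$, with the same cohomology ring and the same supports. If $D(G)$ has the tensor product property then so does $\Lambda(G^0)$, and $G^0$ is good by Theorem \ref{criterion}.

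Conversely, let $G^0$ be good and let $M,M'\in\Gamma_\fp\cT$ be non-zero. Choose compact $X$ and $X'$ with $\Hom^*(k,X\otimes M)\neq0$ and $\Hom^*(k,X'\otimes M')\neq0$. The components of $X\otimes M$ and $X'\otimes M'$ in $\cT^0$ are non-zero objects of $\Gamma_\fp\cT^0$. By Theorem \ref{criterion} their product is non-zero. Using the braiding, this product is a summand of $X\otimes X'\otimes M\otimes M'$. Hence $M\otimes M'\neq0$, which proves \eqref{tpp}.

The sufficient conditions follow from Section \ref{examples}, and the description of $\langle M\rangle$ is Lemma \ref{classify}. The support of a compact object has finitely many generic points, so a thick ideal contains every compact object supported in the union of the supports of its members. Koszul objects realise all non-empty closed subsets. Thus the non-zero thick ideals of $D^b(\operatorname{mod}D(G))$ correspond to the specialisation closed sets containing $H^{>0}$. These ideals are exactly the preimages of the thick ideals of the stable category.
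\end{proof}

The big stable module category is the subcategory of acyclic complexes in $\cT$, so the theorem includes the tensor product property for infinite-dimensional modules.

\begin{cor}\label{reduction}
Suppose that the tensor product property fails for $D(G)$. Then $G^0$ has a $G$-stable subquotient $N$ that is not good, has height one, has no proper non-trivial $G$-stable normal subgroup, is not linearisable, and satisfies $\dim\Lie(N)\geq p$.
\end{cor}
\begin{proof}
Choose a $G$-stable subquotient of least order that is not good. By Theorem \ref{extension} it has no proper non-trivial $G$-stable normal subgroup, so it equals its first Frobenius kernel. The rest follows from Propositions \ref{linear} and \ref{small}.
\end{proof}

\subsection{Morita Equivalent Categories}
Let $\cC$ be a finite tensor category Morita equivalent to $\Rep(G)$, so that $\cZ(\cC)\simeq\cZ(\Rep(G))$ \cite{EGNO}. The ring $H=H(D(G))$ acts on $D^b(\cC)$ through the forgetful functor $F\colon\cZ(\cC)\to\cC$. For $X\in\cC$ put
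$$
\sigma(X)=V(\ann_H\Ext^*_\cC(X,X)),
$$
and write $\langle X\rangle$ for the two-sided thick ideal it generates in $D^b(\cC)$. The comparison of ideals along $F$ was studied by Vashaw \cite{Va}. The next theorem is the classification by central support predicted in \cite{NVY}.

\begin{thm}\label{morita}
Suppose that $G^0$ is good. For $X,Y\in\cC$, we have $X\in\langle Y\rangle$ if and only if $\sigma(X)\subset\sigma(Y)$.
\end{thm}
\begin{proof}
A class $x\in H$ is represented by an extension in the centre, so $F(x)\otimes\id_W=\id_W\otimes F(x)$ for all $W$. The objects on which $x$ acts nilpotently therefore form a two-sided thick ideal. This gives the forward implication.

Let $I$ be the right adjoint of $F$, which is exact, and put $Z_X=I(X\otimes X^*)$. For $W\in\cZ(\cC)$,
$$
\Ext^*_{\cZ(\cC)}(W,Z_X)=\Ext^*_\cC(F(W)\otimes X,X).
$$
Every such module is killed by $\ann_H\Ext^*_\cC(X,X)$, and $W=1$ gives $\Ext^*_\cC(X,X)$ itself. So $\supp Z_X=\sigma(X)$. If $\sigma(X)\subset\sigma(Y)$, then Theorem \ref{main} gives $Z_X\in\langle Z_Y\rangle$, and hence $F(Z_X)\in\langle F(Z_Y)\rangle$.

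It remains to check that $\langle F(Z_X)\rangle=\langle X\rangle$ for every $X$. The coevaluation $1\to X\otimes X^*$ factors through the counit $F(Z_X)\to X\otimes X^*$. So $X$ is a retract of $F(Z_X)\otimes X$.

For the other inclusion, recall from \cite{Sh} that $FI(B)=\int_WW\otimes B\otimes W^*$. This is the image of the object $\int_WW\boxtimes W^*$ of $\cC\boxtimes\cC$ under the exact functor $W\boxtimes W'\mapsto W\otimes B\otimes W'$. Hence $FI(B)$ has a finite filtration with factors of the form $W\otimes B\otimes W'$. Taking $B=X\otimes X^*$ shows that $F(Z_X)\in\langle X\rangle$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} D.~Arreola and S.~Gelaki, \emph{On the Drinfeld double of a finite group scheme and its representation category}, arXiv:2603.29639.
\bibitem{Ba} P.~Balmer, \emph{Splitting tower and degree of tt-rings}, Algebra Number Theory 8 (2014).
\bibitem{BIK1} D.~Benson, S.~Iyengar and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
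\bibitem{BIK2} D.~Benson, S.~Iyengar and H.~Krause, \emph{Stratifying triangulated categories}, J. Topol. 4 (2011).
\bibitem{BIK3} D.~Benson, S.~Iyengar and H.~Krause, \emph{Colocalizing subcategories and cosupport}, J. Reine Angew. Math. 673 (2012).
\bibitem{BIKP} D.~Benson, S.~Iyengar, H.~Krause and J.~Pevtsova, \emph{Stratification for module categories of finite group schemes}, J. Amer. Math. Soc. 31 (2018).
\bibitem{BK1} D.~Benson and H.~Krause, \emph{Pure injectives and the spectrum of the cohomology ring of a finite group}, J. Reine Angew. Math. 542 (2002).
\bibitem{BK2} D.~Benson and H.~Krause, \emph{Complexes of injective $kG$-modules}, Algebra Number Theory 2 (2008).
\bibitem{BILP} B.~Briggs, S.~Iyengar, J.~Letz and J.~Pollitz, \emph{Locally complete intersection maps and the proxy small property}, Int. Math. Res. Not. (2022).
\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor Categories}, Amer. Math. Soc., 2015.
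\bibitem{FP} E.~Friedlander and J.~Pevtsova, \emph{$\Pi$-supports for modules for finite group schemes}, Duke Math. J. 139 (2007).
\bibitem{Ge} S.~Gelaki, \emph{Module categories over affine group schemes}, Quantum Topol. 6 (2015).
\bibitem{Kr} H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. 141 (2005).
\bibitem{La} E.~Lau, \emph{The Balmer spectrum of certain Deligne--Mumford stacks}, Compos. Math. 159 (2023).
\bibitem{NVY} D.~Nakano, K.~Vashaw and M.~Yakimov, \emph{On the spectrum and support theory of a finite tensor category}, Math. Ann. 390 (2024).
\bibitem{Nee} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).
\bibitem{Ne} C.~Negron, \emph{Finite generation of cohomology for Drinfeld doubles of finite group schemes}, Selecta Math. 27 (2021).
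\bibitem{NP1} C.~Negron and J.~Pevtsova, \emph{Support theory for Drinfeld doubles of some infinitesimal group schemes}, Algebra Number Theory 17 (2023).
\bibitem{NP2} C.~Negron and J.~Pevtsova, \emph{Support for integrable Hopf algebras via noncommutative hypersurfaces}, Int. Math. Res. Not. (2023).
\bibitem{PS} A.~Premet and H.~Strade, \emph{Simple Lie algebras of small characteristic VI. Completion of the classification}, J. Algebra 320 (2008).
\bibitem{Sh} K.~Shimizu, \emph{The monoidal center and the character algebra}, J. Pure Appl. Algebra 221 (2017).
\bibitem{Va} K.~Vashaw, \emph{Balmer spectra and Drinfeld centers}, Algebra Number Theory 18 (2024).
\bibitem{Wa} T.~A.~Wasserman, \emph{The symmetric tensor product on the Drinfeld centre of a symmetric fusion category}, arXiv preprint, 2017.
\end{thebibliography}

\end{document}
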